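\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.75cm]{geometry}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Integrable triples of arbitrary degree in simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Sole, Jibladze, Kac and Valeri classified the integrable triples $(f_1,f_2,E)$ that are homogeneous for the Dynkin grading of $f=f_1+f_2$. We extend the classification to admissible gradings, where the degree $j$ of $E$ may be fractional. We prove, without case analysis, that $E$ is integrable exactly when its orbit is closed and $(j+2)\dim[E,\g^f]=2\dim[s,\g]$, where $s$ is the semisimple part of $f+E$. The triples of integer degree are the Dynkin ones, and they include an infinite family missing from the known list. We determine all triples of fractional degree in types A and C, and give examples in types B, $\mathrm F_4$ and $\mathrm E_7$.
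\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integrable triples were introduced in \cite{DSJKV20} as the algebraic input of the Drinfeld--Sokolov construction of bi-Hamiltonian hierarchies for a classical affine $W$-algebra. Their classification is the subject of \cite{DSJKV21}. It concerns the Dynkin grading, and it is obtained case by case, with a computer for the exceptional Lie algebras. In this paper we solve the problem uniformly for a much larger class of gradings, and this produces new triples.

We begin with the definitions. Let $\g$ be a complex simple Lie algebra with Killing form $(\cdot\,|\,\cdot)$ and adjoint group $G$. Superscripts denote centralizers. Let $f\in\g$ be a non-zero nilpotent element, and put
\[
\omega(a,b)=(f\,|\,[a,b]),\qquad a,b\in\g .
\]
Consider a grading $\g=\bigoplus_{i\in\mb Q}\g_i$ with $f\in\g_{-2}$. It is given by the eigenspaces of $\ad H$ for some $H\in\g$, and we denote its largest degree by $D$. The grading is \emph{admissible} if $\g^f\subset\g_{<2}$. Up to rescaling, this notion is due to Sadaka \cite{Sa14}. It says that the generators of the $W$-algebra have positive conformal weights. A $\mb Z$-grading with $\g^f\subset\g_{\le0}$ is called \emph{good} \cite{EK05}. The basic example is the \emph{Dynkin grading}, for which $H=h$ belongs to an $\mf{sl}_2$-triple $\mf s=\{e,h,f\}$. Its largest degree is the \emph{depth} $d$ of $f$.

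Given an admissible grading, an \emph{integrable triple of degree} $j>0$ consists of $f_1,f_2\in\g_{-2}$ and $0\ne E\in\g_j$ such that
\begin{enumerate}[({I}1)]
\item $f=f_1+f_2$ and $[f_1,f_2]=0$;
\item $D<j+2$, and $\g^E$ is coisotropic, that is, $\omega$ vanishes on the $\omega$-orthogonal of $\g^E$;
\item $f_1+E$ is semisimple and $[f_2,E]=0$.
\end{enumerate}
Then $(f_1+E)+f_2$ is the Jordan decomposition of $f+E$. Hence $E$ determines the triple, and we call $E$ \emph{integrable}. In \cite{DSJKV20,DSJKV21} the grading is the Dynkin one, and (I2) is replaced by
\begin{enumerate}
\item[(I2$'$)] $[E,\g_{\ge2}]=0$, and $\g_1^E$ is coisotropic in the symplectic space $(\g_1,\omega)$.
\end{enumerate}
We shall see that the two definitions agree for all good $\mb Z$-gradings. For the other gradings, the inequality $D<j+2$ is part of our definition.

Two triples for $f$, possibly attached to different gradings, are \emph{equivalent} if $E'\in\mb C^\times G^f(E)$. For the Dynkin grading this is the equivalence of \cite{DSJKV21}, because $G^f$ is the product of the centralizer $Z(\mf s)$ and a subgroup of $\exp\g_{<0}$. The degree is an invariant, since the eigenvalues of $\ad(f+\mu E)$ are $\mu^{2/(j+2)}$ times those of $\ad(f+E)$.

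Our first main result classifies the triples for any given grading. Let $G_0=G^H$ and $K=G_0\cap G^f$, so that $K=Z(\mf s)$ in the Dynkin case. If $D<j+2$, then $G_0|(\g_{-2}\oplus\g_j)$ is a theta group \cite{Vi76}. Let $\mf c$ be its Cartan subspace and $W$ its little Weyl group.

\begin{theorem}\label{thm:main}
Fix an admissible grading and $j>0$ with $D<j+2$. For $E\in\g_j$, let $s$ be the semisimple part of $f+E$.
\begin{enumerate}[(a)]
\item The map $E\mapsto s$ induces a bijection from the set of closed $K$-orbits in $\g_j$ onto $\mf c/W$.
\item A non-zero $E$ is integrable if and only if $K(E)$ is closed and
\begin{equation}\label{eq:main}
\dim[E,\g^f]=\frac2{j+2}\dim[s,\g].
\end{equation}
For closed orbits the inequality $\le$ always holds, and both sides depend only on $\g^s$.
\end{enumerate}
\end{theorem}

The elements of $\mf c$ have finitely many different centralizers. So the quadratic coisotropy equations, solved one orbit at a time in \cite{DSJKV21}, reduce to finitely many dimension counts. For the Dynkin grading, the role of closed orbits was found in \cite{DSJKV21}, but their sufficiency for $j=d-1$ with $d$ even was left unproved there.

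Our second main result locates the Dynkin triples among all triples.

\begin{theorem}\label{thm:integer}\
\begin{enumerate}[(a)]
\item The degree of an integrable triple satisfies $d-2<j\le d$. The triple is equivalent to one for the Dynkin grading if and only if $j$ is an integer.
\item For a good $\mb Z$-grading, let $E\in\g_j$, $j\ge1$, satisfy {\rm(I2$'$)}, and suppose that $f+E$ is not nilpotent. Then $j\ge D-1$. Consequently {\rm(I2)} and {\rm(I2$'$)} define the same integrable triples.
\item Let $\g$ be orthogonal, and let $f$ have partition $(p^{(2)},(p-1)^{(r_2)},\dots)$ with $p\ge3$ odd and $r_2>0$. Then $f$ has exactly one integrable triple of degree $d-1$, up to equivalence.
\end{enumerate}
\end{theorem}

Part (b) supplies the conceptual proof requested in item (3) of the Introduction of \cite{DSJKV21}, and extends that statement to all good $\mb Z$-gradings. The family in (c), which starts with $(3,3,2,2)$ in $\mf{so}_{10}$, must be added to the list in \cite[Theorem 1.1(b)(iv)]{DSJKV21}.

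Our third main result shows that fractional degrees do occur.

\begin{theorem}\label{thm:AC}
Let $\g=\mf{sl}(U)$ or $\mf{sp}(U)$, and let $f$ have partition $(p_1^{(r_1)},p_2^{(r_2)},\dots)$, where $p_1>p_2>\cdots\ge1$. Integrable triples of degree $j<d$ exist only if $p_2=p_1-1$. In that case their equivalence classes correspond bijectively to the pairs $(a,b)$ of positive integers such that
\begin{equation}\label{eq:ab}
\min(a,b)=1,\qquad a\mid r_1,\qquad br_1\le ar_2,
\end{equation}
and such that $ap_1+bp_2$ is even if $\g=\mf{sp}(U)$. The class attached to $(a,b)$ has degree $d-\frac{2b}{a+b}$.
\end{theorem}

Only the pair $(1,1)$ appears in \cite{DSJKV21}. It requires $\g=\mf{sl}(U)$ and $r_1\le r_2$, whereas $(r_1,1)$ always satisfies \eqref{eq:ab}. In Section \ref{sec:examples} we also construct triples of fractional degree in odd orthogonal Lie algebras, in $\mathrm F_4$ and in $\mathrm E_7$.

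Let us describe other related work. The use of theta groups for cyclic elements goes back to \cite{EKV13}. In type A, the building blocks in Theorem \ref{thm:AC} are the leading terms of the Lax operators of the fractional KdV hierarchies \cite{BD91,dGHM92}. Some of these hierarchies were related to $W$-algebras in \cite{DM91,FM95}, namely those with $l=3$ or $l=N-1$ in the notation of Section \ref{sec:blocks}. When $f+E$ is regular semisimple, \eqref{eq:main} is the numerical condition for cohomological rigidity of the connection $\mathrm d+(f+zE)\,\mathrm dz/z$, studied in \cite{KS21,JY23}. Our examples in Section \ref{sec:examples} are the counterparts of rigid connections found in those papers, although our proofs do not use connections.

Like \cite{DSJKV21}, this paper deals with the triples themselves. Proposition \ref{prop:gauge} provides the subalgebra needed for Hamiltonian reduction, but we do not study the resulting hierarchies. For orthogonal and exceptional $\g$, the triples of fractional degree are described by Theorem \ref{thm:main}, and we have not turned this description into explicit lists.

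\section{Closed orbits and the Jordan decomposition}

\subsection{Review of theta groups}\label{sec:theta}
Fix a grading and a rational $j>0$, and put $m=j+2$. The automorphism $\sigma=\exp(2\pi\sqrt{-1}\,\ad H/m)$ has eigenspaces
\[
\g_{[i]}=\bigoplus_{k\in\mb Z}\g_{i+km}.
\]
For a $\sigma$-stable subspace $\mf a$ we write $\mf a_{[i]}=\mf a\cap\g_{[i]}$. Let $x\in V:=\g_{[-2]}$ have semisimple part $s$. Then $s\in V$, and $\g$ is the orthogonal direct sum of the $\sigma$-stable subspaces
\[
\mf k=\g^s,\qquad \mf k^\perp=[s,\g].
\]
Moreover,
\begin{equation}\label{eq:bij}
\ad x:\mf k^\perp_{[i]}\longrightarrow\mf k^\perp_{[i-2]}\quad\text{is bijective for all }i .
\end{equation}

From here to the end of Section \ref{sec:coiso} we assume $D<m$. Then
\[
\g_{[0]}=\g_0,\qquad V=\g_{-2}\oplus\g_j,\qquad[\g_j,\g_{\ge2}]=0 .
\]
We use the following results of Vinberg \cite{Vi76}. The first two are applied to the periodically graded reductive Lie algebra $\sum_{k\in\mb Z}\g_{[2k]}$.
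\begin{enumerate}[(V1)]
\item The only closed orbit in the closure of $G_0(x)$ is $G_0(s)$.
\item The semisimple $G_0$-orbits in $V$ are parametrized by $\mf c/W$.
\item If $\mf r$ is a $\mb Q$-graded reductive algebraic Lie algebra, then the connected group with Lie algebra $\mf r_0$ has an open orbit in $\mf r_{-2}$.
\end{enumerate}
We call the elements of this open orbit \emph{generic}. By duality, $y\in\mf r_{-2}$ is generic if and only if $\mf r_2^y=0$. In particular, if the grading is admissible for $f$, then $f$ is generic in $\g_{-2}$. We also use the graded Jacobson--Morozov theorem: a non-zero homogeneous nilpotent element belongs to a homogeneous $\mf{sl}_2$-triple.

\subsection{Closed orbits}
For a semisimple $s=f_1+E\in\g_{-2}\oplus\g_j$, put
\[
\mf r=\bigoplus_i(\mf k\cap\g_i)=\g^{f_1}\cap\g^E .
\]
Note that $\mf r_0=\mf k_{[0]}$.

\begin{lemma}\label{lem:r}\
\begin{enumerate}[(a)]
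\item The subalgebra $\mf r$ is reductive, and $(\cdot\,|\,\cdot)$ is non-degenerate on it.
\item For $y\in\mf r_{-2}$ we have $\g^{f_1+y}\cap\g^E=\mf r^y$.
\item The element $f_1+y$ is generic in $\g_{-2}$ if and only if $y$ is generic in $\mf r_{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use a minimal vector, as in \cite{KN79}. Choose a compact real form containing $\sqrt{-1}H$, and let $x\mapsto-x^*$ be its conjugation. Then $\g_i^*=\g_{-i}$, and $(x|x^*)$ is a positive definite Hermitian form for which $\ad x^*$ is adjoint to $\ad x$. Since $G_0(s)$ is closed, we may assume that $s$ has minimal norm in its orbit. Then $[s,s^*]$ is orthogonal to $\g_0$. It also lies in $\g_{[0]}=\g_0$, so it vanishes. Thus $\ad s$ is normal and $\mf k^*=\mf k$. Hence $\mf r^*=\mf r$, which proves (a).

(b) The left side is graded. It commutes with $s+y$, hence with its Jordan components $s$ and $y$. So it lies in $\mf r^y$. The opposite inclusion is clear.

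(c) Take the component of degree $2$ in (b), and use $\g_2\subset\g^E$.
\end{proof}

Let $V^\circ\subset V$ be the open set of elements whose component in $\g_{-2}$ is generic.

\begin{lemma}\label{lem:limit}
Let $x\in V^\circ$ have semisimple part $s$. Then the closure of $G_0(x)$ contains $s+y$ for a generic $y\in\mf r_{-2}$.
\end{lemma}
\begin{proof}
We have $\mf k_{[-2]}=\mf r_{-2}\oplus\mf k'$ as $\mf r_0$-modules, where $\mf k'$ is the orthogonal of $\mf r_2$ in $\mf k_{[-2]}$. The space $[\mf r_2,\mf k']$ lies in $\mf k_{[0]}=\mf r_0$ and is orthogonal to $\mf r_0$. Therefore
\begin{equation}\label{eq:kill}
[\mf r_2,\mf k']=0 .
\end{equation}
Write $x=s+y+y'$ with $y\in\mf r_{-2}$ and $y'\in\mf k'$. By \eqref{eq:kill}, an element of $\mf r_2^y$ commutes with $x$, hence with the component of $x$ in $\g_{-2}$, and so it is zero. Thus $y$ is generic.

Suppose $y'\ne0$. Since $y+y'\in\mf k_{[-2]}$ is nilpotent, it belongs to an $\mf{sl}_2$-triple with neutral element $h_1\in\mf r_0$, where $[h_1,y+y']=-2(y+y')$. Then $[h_1,y]=-2y$ and $[h_1,y']=-2y'$. Next, grade $\mf r$ by both $H$ and $h_1$. We obtain an $\mf{sl}_2$-triple $\{y^+,h_2,y\}$ with $y^+\in\mf r_2$, $h_2\in\mf r_0$ and $[h_1,h_2]=0$. If $y=0$, take $h_2=0$.

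By \eqref{eq:kill}, $y^+$ kills $\mf k'$, so the eigenvalues of $\ad h_2$ on $\mf k'$ are non-negative. Hence $h_2-h_1$ commutes with $s$ and $y$, and $y'$ is a sum of its eigenvectors with eigenvalues at least $2$. It follows that $\exp(-\tau\ad(h_2-h_1))x\to s+y$ as $\tau\to+\infty$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let the grading be admissible for $f$, and let $E\in\g_j$. The orbit $K(E)$ is closed if and only if the nilpotent part of $f+E$ lies in $\g_{-2}$. Moreover, Theorem \ref{thm:main}(a) holds.
\end{theorem}
\begin{proof}
Let $s\in V$ be semisimple, and let $F(s)$ be the set of elements of $V^\circ$ whose semisimple part lies in $G_0(s)$. It is closed in $V^\circ$, being the intersection of $V^\circ$ with a fiber of $V\to V/\!\!/G_0$, by (V1). By Lemma \ref{lem:r}(c) and (V3), the elements of $F(s)$ with nilpotent part in $\g_{-2}$ form exactly one $G_0$-orbit $O(s)$. By Lemma \ref{lem:limit}, $O(s)$ lies in the closure of every orbit in $F(s)$. So it is the unique orbit in $F(s)$ that is closed in $V^\circ$.

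Finally, $V^\circ=G_0(f)+\g_j\cong G_0\times_K\g_j$. Hence $K(E)\mapsto G_0(f+E)$ is a bijection between the closed $K$-orbits in $\g_j$ and the closed $G_0$-orbits in $V^\circ$. Now apply (V2).
\end{proof}

\section{The coisotropy condition}\label{sec:coiso}

Let the grading be admissible for $f$, and let $E\in\g_j$. The $\omega$-orthogonal of $\g^E$ is the graded space
\[
A=\{a\in\g\mid[f,a]\in[E,\g]\}.
\]
Define the \emph{defect} $\delta(E)=\rk(\omega|_A)$, so that $\g^E$ is coisotropic if and only if $\delta(E)=0$. For $i\le0$ we have $\g_{i-m}=0$, hence $A_i\subset\g^f$. Since $\omega$ pairs $A_i$ with $A_{2-i}$, we get
\begin{equation}\label{eq:window}
\delta(E)=\rk(\omega|_{A\cap\mf v}),\qquad\text{where }\ \mf v=\bigoplus_{0<i<2}\g_i .
\end{equation}
Here $A\cap\mf v$ is the $\omega$-orthogonal of $\mf v^E$ in $\mf v$, and the radical of $\omega|_{\mf v}$ is $\mf v^f$.

\begin{theorem}\label{thm:defect}
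If $f+E$ has semisimple part $s$ and nilpotent part $f_2\in\g_{-2}$, then
\[
\delta(E)=\frac2m\dim[s,\g]-\dim[E,\g^f].
\]
\end{theorem}
\begin{proof}
We compute in two ways the rank of the form $\Omega(x,x')=(f+E\,|\,[x,x'])$ on
\[
\tilde{\mf v}=\bigoplus_{0<i<2}\g_{[i]}=\mf v\oplus\mf v',\qquad\mf v'=\bigoplus_{-m<i<-j}\g_i .
\]

\emph{First computation.} For degree reasons, $\Omega$ vanishes on $\mf v'$ and equals $\omega$ on $\mf v$. For $a\in\mf v$ and $w\in\mf v'$ we have $\Omega(a,w)=([E,a]\,|\,w)$, so the orthogonal of $\mf v'$ in $\mf v$ is $Y:=\mf v^E$. Hence
\[
\rk\Omega=2(\dim\mf v-\dim Y)+\rk(\omega|_Y).
\]
A subspace of the symplectic space $\mf v/\mf v^f$ has the same radical as its orthogonal. By \eqref{eq:window}, this gives
\[
\delta(E)-\rk(\omega|_Y)=\dim(\mf v/\mf v^f)-2\dim(Y/Y^f).
\]
Combining the two equations, we obtain
\begin{equation}\label{eq:first}
\delta(E)=\rk\Omega-\dim\mf v-\dim\mf v^f+2\dim Y^f .
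\end{equation}

\emph{Second computation.} The space $\tilde{\mf v}$ is the $\Omega$-orthogonal sum of $\tilde{\mf v}\cap\mf k^\perp$ and $\tilde{\mf v}\cap\mf k$. On the first summand $\Omega$ is non-degenerate, by \eqref{eq:bij}. On the second it equals $(f_2\,|\,[\cdot,\cdot])$.

For $0<i<2$ write $\mf k_{[i]}=\mf r_i\oplus\mf k'_i$, where $\mf k'_i$ is the orthogonal of $\mf r_{-i}$. Since $f_2$ kills $\g_{i-m}$, the space $[f_2,\mf k_i']$ lies in $\mf k\cap\g_{i-2}=\mf r_{i-2}$. It is orthogonal to $\mf r_{2-i}$, because $[f_2,\mf r_{2-i}]\subset\mf r_{-i}$. So $[f_2,\mf k'_i]=0$. Putting $\mf w=\mf r\cap\mf v$, we obtain
\[
\rk\Omega=\dim(\tilde{\mf v}\cap\mf k^\perp)+\dim\mf w-\dim\mf w^{f_2}.
\]
By Lemma \ref{lem:r}(b), $Y^f=\mf w^{f_2}$. Thus \eqref{eq:first} becomes
\begin{equation}\label{eq:second}
\delta(E)=\dim(\tilde{\mf v}\cap\mf k^\perp)+(\dim\mf w+\dim\mf w^{f_2})-(\dim\mf v+\dim\mf v^f).
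\end{equation}

\emph{Conclusion.} The map $\ad f$ is injective on $\g_{\ge2}$. By duality it maps $\g_{\le0}$ onto $\g_{\le-2}$, with kernel of dimension $\dim\g_0+\dim\mf v$. Hence
\[
\dim\mf v+\dim\mf v^f=\dim\g^f-\dim\g_0 .
\]
Since $\mf r^{f_2}\subset\g^f\subset\g_{<2}$, the same argument gives $\dim\mf w+\dim\mf w^{f_2}=\dim\mf r^{f_2}-\dim\mf r_0$. Also $\dim\g_0-\dim\mf r_0=\dim\mf k^\perp_{[0]}$. Substituting in \eqref{eq:second}, we find
\[
\delta(E)=\sum_{0\le i<2}\dim\mf k^\perp_{[i]}-(\dim\g^f-\dim\mf r^{f_2}).
\]
The function $i\mapsto\dim\mf k^\perp_{[i]}$ has period $m$, and by \eqref{eq:bij} it also has period $2$. So the sum equals $\frac2m\dim\mf k^\perp$. The term in parentheses equals $\dim[E,\g^f]$, by Lemma \ref{lem:r}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Elements $f_1,f_2$ satisfying (I1) and (I3) exist exactly when the nilpotent part of $f+E$ lies in $\g_{-2}$. By Theorem \ref{thm:closed}, this means that $K(E)$ is closed. Theorem \ref{thm:defect} now gives the criterion and the inequality. Finally, $\dim[E,\g^f]=\dim\g^f-\dim\mf r^{f_2}$, where $\mf r$ is determined by $\g^s$ and $f_2$ is generic in $\mf r_{-2}$.
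\end{proof}

\begin{example}
Let $f$ be a short root vector of $\mathrm G_2$, with the Dynkin grading. Then $d=3$ and $\g_2=\mb Ce$. For $E=e$ we have $\dim[s,\g]=10$ and $\dim[E,\g^f]=3$, so $\delta(E)=2$. This recovers the fact, noted in \cite{DSJKV20}, that $e$ fails the coisotropy condition.
\end{example}

The purpose of (I2$'$) in \cite{DSJKV20} is to ensure that $E$ commutes with the subalgebra used in the Hamiltonian reduction. Condition (I2) plays the same role.

\begin{proposition}\label{prop:gauge}
Suppose that $E$ satisfies {\rm(I2)} and that $\g^f\cap\g^E\subset\g_{\le0}$. Then there is a graded subalgebra $\mf m$ with $\g_{\ge2}\subset\mf m\subset\g_{>0}$ such that
\[
[E,\mf m]=0,\qquad(f\,|\,[\mf m,\mf m])=0,\qquad\mf m\cap\g^f=0,\qquad2\dim\mf m=\dim G(f).
\]
\end{proposition}
\begin{proof}
The nilpotent subalgebra $\mf n=\g^E\cap\g_{>0}$ contains $\g_{\ge2}$ and embeds in the symplectic space $\g/\g^f$. Its orthogonal is $\g^f+(A\cap\mf v)+\g_{\ge2}$, which is isotropic. Choose a full flag of graded ideals $\mf n_k$ of $\mf n$, and let $\mf m$ be the sum of the radicals of the forms $\omega|_{\mf n_k}$. This is Vergne's polarization, so it is a subalgebra and a maximal isotropic subspace of $\mf n$ \cite[\S1.12]{Di96}. It is graded and contains $\g_{\ge2}$. Since $\mf n$ is coisotropic, $\mf m$ is Lagrangian in $\g/\g^f$.
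\end{proof}

The hypothesis on $\g^f\cap\g^E$ holds for all the triples constructed below.

\section{Integrable triples of integer degree}

\subsection{Proof of Theorem \ref{thm:integer}(a)}
Choose $\mf s=\{e,h,f\}$ with $e\in\g_2$ and $h\in\g_0$. Then $t=H-h$ commutes with $\mf s$ and lies in the Lie algebra of $K$. Denote the eigenspaces of $\ad h$ by $\g\langle k\rangle$. As $t$-modules, $\g\langle d\rangle\cong\g\langle-d\rangle\cong\g\langle d\rangle^*$. So if $\mu$ is an eigenvalue of $\ad t$ on $\g\langle d\rangle$, then $-\mu$ is one too, and
\begin{equation}\label{eq:mu}
d+|\mu|\le D<j+2 .
\end{equation}
In particular $j>d-2$.

Write $E=\sum_kE_k$ with $E_k\in\g\langle k\rangle$. Then $[t,E_k]=(j-k)E_k$. If $j>d$, the flow $\exp(-\tau\ad t)$ contracts $E$ to $0$. This is impossible, since $K(E)$ is closed.

Now let $j$ be an integer, so that $j=d$ or $j=d-1$. In the second case \eqref{eq:mu} excludes $\mu=-1$, so $E_d=0$. In both cases $E_k=0$ for $k>j$, and the same flow contracts $E$ to $E_j$. Since $K(E)$ is closed, we may conjugate by $K$ and assume $E=E_j$. Then $t$ commutes with $f+E$, hence with $f_2$ and $f_1$. So $f_1,f_2\in\g\langle-2\rangle$. The coisotropy of $\g^E$ does not involve the grading, so the triple is integrable for the Dynkin grading. The converse holds because the degree is an invariant.\qed

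\subsection{Proof of Theorem \ref{thm:integer}(b)}
Suppose that $D\ge m=j+2$. Let $\Lambda=f+E$, let $s\ne0$ be its semisimple part, and define $\sigma$ and $\mf k$ as at the beginning of Section \ref{sec:theta}.

By invariance of the form, $[E,\g_{\ge2}]=0$ implies $[E,\g]\subset\g_{\ge-1}$. Hence $\Lambda$ commutes with $\g_{-D}$, and $\g_{-D}\subset\mf k$. Choose opposite root vectors $u\in\g_{-D}$ and $v\in\g_D$, and put
\[
X=[u,\mf k^\perp]\subset\mf k^\perp .
\]
The centralizer of $\mf k^\perp$ in $\mf k$ is a proper ideal of $\g$, so it is zero, and $X\ne0$. The space $X$ is $\sigma$-stable, and $[\Lambda,X]=X$ by \eqref{eq:bij}.

\emph{Step 1: $D=m$.} Let $i$ be the largest degree in which an element of $X$ has a non-zero component. Write such an element as $[\Lambda,[u,x]]$ with $x\in\mf k^\perp$, and let $x'$ be the component of $x$ of degree $i-j+D$. By maximality of $i$, the component of degree $i$ equals
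\[
[E,[u,x']]=[u,[E,x']]\ne0 .
\]
The left side shows that $i\ge-1$, and the right side shows that $i-j+D\le1$. Since $D\ge j+2$, we get $D=m$ and $i=-1$. Now $\g_{[-1]}=\g_{-1}\oplus\g_{D-1}$, so $0\ne X_{[-1]}\subset\g_{-1}$. Thus there is $w\in\g_{D-1}$ with $0\ne[u,w]\in\mf k^\perp$.

\emph{Step 2: $v\in\mf k$.} We have $\g_{[0]}=\g_{-D}\oplus\g_0\oplus\g_D$. The space $\mf k^\perp_{[0]}$ is orthogonal to $\g_{-D}$, so it lies in $\g_{-D}\oplus\g_0$. Therefore
\[
[u,\mf k^\perp_{[0]}]\subset\g_{-D}\cap\mf k^\perp=0 .
\]
The centralizer of $\mf k^\perp_{[0]}$ in $\mf k_{[0]}$ is an ideal of $\g_{[0]}$. It contains $u$, hence also $[[v,u],v]$, which is a non-zero multiple of $v$.

\emph{Step 3: contradiction.} By Step 2, the element $w'=[v,[u,w]]$ lies in $\mf k^\perp\cap\g_{j+1}$. It is non-zero by $\mf{sl}_2$-theory, since $[v,w]=0$ and $[u,w]\ne0$. By \eqref{eq:bij}, $w'=[\Lambda,a+a']$ with $a\in\g_1$ and $a'\in\g_{-j-1}$. Comparing degrees, we get
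\[
[f,a]=-[E,a'],\qquad[E,a]=w'\ne0 .
\]
The first equation says that $a$ is $\omega$-orthogonal to $\g_1^E$, and the second says that $a\notin\g_1^E$. This contradicts (I2$'$).

Hence $D<j+2$. Under this inequality $[E,\g_{\ge2}]=0$ is automatic, and the two coisotropy conditions agree by \eqref{eq:window}.\qed

\subsection{Proof of Theorem \ref{thm:integer}(c)}
Let $B$ have basis $x_1,\dots,x_{2p-1}$, and define
\[
hx_k=(p-k)x_k,\qquad f_1x_k=x_{k+2}\ \ (k\le2p-3),\qquad Ex_{2p-2}=x_1,\qquad Ex_{2p-1}=x_2,
\]
with all other values of $f_1$ and $E$ equal to zero. Then $f_1$ has partition $(p,p-1)$, $h$ gives its Dynkin grading, and $E$ has degree $2p-3$. The operator $f_1+E$ permutes the basis, so it is semisimple.

Since $p-1$ is even, $r_2$ is even. We can therefore write the standard representation as $U=B\oplus B^*\oplus U_0$, with $\mf{gl}(B)\subset\mf{so}(B\oplus B^*)$, and take $f=f_1+f_2$, where $f_2\in\mf{so}(U_0)$ has the remaining parts. Conditions (I1) and (I3) hold. The top $h$-eigenspace of $U$ has dimension $2$ and $\g=\bigwedge^2U$, so $d=2p-2$ and $\dim\g_d=1$. Thus $\g_1^E$ has codimension at most $1$ in $\g_1$, and so it is coisotropic. This proves existence.

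The identity component of $Z(\mf s)$ acts on $\g_{d-1}=\mb C^2\otimes\mb C^{r_2}$ as $SO_2\times Sp_{r_2}$. Its invariants are generated by one quadratic form, the symplectic product of the two vectors in $\mb C^{r_2}$. So all non-zero closed orbits are proportional, and uniqueness follows from part (a) and Theorem \ref{thm:main}.\qed

\medskip
The omission of this family in \cite[\S4.5.1]{DSJKV21} comes from a single step. There, coisotropy is shown to force a certain element of $\mf{so}_{r_1}$ to be central, and that element is then taken to be zero. This fails for $r_1=2$.

\section{Integrable triples of fractional degree}

\subsection{Setup for $\mf{sl}(U)$ and $\mf{sp}(U)$}\label{sec:blocks}
Let $\g=\mf{sl}(U)$ or $\mf{sp}(U)$. Let $(f_1,f_2,E)$ satisfy (I1) and (I3) for an admissible grading with $D<m$, and put $s=f_1+E$. Write
\[
\frac2m=\frac lN\quad\text{in lowest terms},\qquad 0<l<N .
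\]
Here $d=2p_1-2$ is even. By Theorem \ref{thm:integer}(a), an integrable triple has $j<d$ exactly when $l\ge2$. We assume $l\ge2$ from now on, and write
\[
N=lq+a,\qquad l=a+b,\qquad\text{with }a,b,q\ge1 .
\]

The element $H$ grades $U$, and for both types of $\g$ any two degrees in $U$ differ by at most $D$. So distinct degrees are distinct modulo $m$. Hence $s$ maps each graded component into a graded component, and $s^N$ preserves each of them. The eigenspaces $U_c=\ker(s^N-c)$ are therefore graded, and $f_1$ and $E$ vanish on $U_0$.

For $c\ne0$, $s$ permutes the graded components of $U_c$ in cycles of length $N$. So $U_c$ is a direct sum of \emph{blocks}, each with a basis $x,sx,\dots,s^{N-1}x$, where $x$ is homogeneous. The $N$ degrees in a block are distinct, congruent modulo $2/l$, and differ by less than $m=2N/l$. They must form an arithmetic progression with step $2/l$. Order the basis by decreasing degree and rescale it. Then
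\begin{equation}\label{eq:block}
s=T^l,\qquad\text{where }\ Tx_k=x_{k+1}\ (k<N),\quad Tx_N=\gamma x_1,\quad\gamma^l=c .
\end{equation}
Thus $f_1x_k=x_{k+l}$ for $k+l\le N$, and $Ex_k=\gamma x_{k+l-N}$ for $k+l>N$. On a block, $f_1$ has partition $((q+1)^{(a)},q^{(b)})$.

Let $n_c$ be the number of blocks in $U_c$, and put $r=\sum_{c\ne0}n_c$ and $\rho=\sum_{c\ne0}n_c^2$. A non-zero homogeneous map between two blocks that commutes with $s$ is bijective. So it preserves the order of the bases and is unique up to a scalar. Its degree has absolute value less than $2/l$, because all degrees in $U$ differ by less than $m$. Hence
\begin{equation}\label{eq:commutant}
\mf{gl}(U)^{f_1}\cap\mf{gl}(U)^E=\End U_0\oplus\bigoplus_{c\ne0}\Mat_{n_c},\qquad f_2\in\End U_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:AC} for $\mf{sl}(U)$}
We may compute both sides of \eqref{eq:main} in $\mf{gl}(U)$. Each $N$-th root of $c\ne0$ is an eigenvalue of $s$ with multiplicity $n_c$, so
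\[
\frac2m\dim[s,\g]=l\,(r^2N-\rho+2r\dim U_0).
\]
The centralizer of a nilpotent matrix with parts $\lambda_i$ has dimension $\sum_{i,k}\min(\lambda_i,\lambda_k)$. Let $\lambda$ run over the parts of $f_2$ on $U_0$. Then \eqref{eq:commutant} and Lemma \ref{lem:r}(b) give
\[
\dim[E,\g^f]=r^2(l^2q+a^2)-\rho+2r\sum_\lambda\big(a\min(\lambda,q+1)+b\min(\lambda,q)\big).
\]
We subtract, using $lN-l^2q-a^2=ab$ and writing $z_+=\max(z,0)$. The defect is
\begin{equation}\label{eq:deltaA}
\delta_{\mathrm A}=r^2(a-1)(b-1)+(l-1)(r^2-\rho)+2r\sum_\lambda\big(a(\lambda-q-1)_++b(\lambda-q)_+\big).
\end{equation}
All three terms are non-negative. So $\delta_{\mathrm A}=0$ if and only if $\min(a,b)=1$, only one $c\ne0$ occurs, and all $\lambda\le q$.

In that case $p_1=q+1$, $p_2=q$, $r_1=ra$ and $r_2\ge rb$, which gives \eqref{eq:ab}. Also
\[
j=\frac{2N}l-2=d-\frac{2b}{a+b},
\]
so different pairs $(a,b)$ give inequivalent triples. Rescaling $E$, we may take $c=1$. Then $(a,b)$ and the partition of $f$ determine the pair $(f,E)$ up to conjugation.

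Conversely, let $p_2=p_1-1$ and let $(a,b)$ satisfy \eqref{eq:ab}. Put $q=p_2$, $l=a+b$, $N=lq+a$ and $r=r_1/a$. Then $l$ and $N$ are coprime. Take $r$ blocks \eqref{eq:block} with $\gamma=1$ and $\deg x_k=(N+1-2k)/l$. Add a space $U_0$ carrying a nilpotent $f_2$ with the remaining parts, and give it the Dynkin grading of $f_2$. The degrees in $U_0$ have absolute value at most $q-1$, so $D=2(N-1)/l<m$. By \eqref{eq:commutant} and Lemma \ref{lem:r}(b), neither of which uses admissibility, $\g^f\cap\g^E\subset\g_{\le0}$. Since $\g_{\ge2}\subset\g^E$, the grading is admissible. By \eqref{eq:deltaA}, the triple is integrable.\qed

\subsection{Proof of Theorem \ref{thm:AC} for $\mf{sp}(U)$}
If $N$ is odd, the symplectic form pairs $U_c$ with $U_{-c}$. So $\g$ meets $\bigoplus_c\Mat_{n_c}$ in a subalgebra of dimension $\rho/2$.

If $N$ is even, then $l$ is odd and each $U_c$ is non-degenerate. On a block $B$, the form $\langle x_k,x_{N+1-k}\rangle=(-1)^k$ is symplectic, and $T\in\mf{sp}(B)$. Hence $T^l$ and its homogeneous components $f_1,E$ lie in $\mf{sp}(B)$. By \eqref{eq:commutant}, this is the only invariant form on $B$ up to a scalar. So the form on $U_c=B\otimes\mb C^{n_c}$ is its product with a symmetric form, and $\g$ meets $\Mat_{n_c}$ in $\mf{so}_{n_c}$. The total dimension is $(\rho-r)/2$.

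In both cases
\[
2\dim[s,\g]=\dim[s,\mf{gl}(U)]+rN .
\]
For a nilpotent $y$ in a symplectic Lie algebra, $2\dim\mf{sp}^y-\dim\mf{gl}^y$ is the number of odd parts of $y$ \cite[\S6.1]{CM93}. We apply this to $f$ on $U$ and to $f_2$ on $U_0$. Let $\nu\in\{a,b\}$ be the number of even parts of $f_1$ on a block. Theorem \ref{thm:defect} gives
\[
2\delta(E)=\begin{cases}\delta_{\mathrm A}+r\nu,&N\text{ odd},\\ \delta_{\mathrm A}+r(\nu-1),&N\text{ even},\end{cases}
\]
where $\delta_{\mathrm A}$ is the right side of \eqref{eq:deltaA}. Thus $\delta(E)=0$ if and only if $N$ is even, $\delta_{\mathrm A}=0$ and $\nu=1$.

The last condition follows from the first two. Indeed, a block then has $l-1$ equal parts and one other part. Since $l-1$ and $N$ are even, the single part is even and the others are odd.

As $N=ap_1+bp_2$, we obtain the stated conditions. Uniqueness follows as before, since the symmetric form on $\mb C^r$ is unique up to isometry and the class of $f_2$ in $\mf{sp}(U_0)$ is determined by its partition. For existence, note that the blocks use an even number of equal odd parts. So the remaining partition is symplectic, and the previous construction can be carried out in $\mf{sp}(U)$.\qed

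\subsection{Examples in orthogonal and exceptional Lie algebras}\label{sec:examples}
Let $f_0$ be a distinguished nilpotent element of depth $2N-2$, with neutral element $h_0$. Suppose that $s_0=f_0+E_0$ is regular semisimple for some $E_0$ of top degree. This holds for the principal nilpotent element \cite{Ko59}, where $N$ is the Coxeter number. It also holds for the subregular element of $\mathrm F_4$ \cite{Sp74}, where $N=8$.

\begin{proposition}\label{prop:twist}
Let $0<l<N$ be prime to $N$. Grade $\g$ by $H=h_0/l$, and let $f$ be generic in $\g_{-2}$. If
\begin{equation}\label{eq:regular}
\dim\g^f=\frac lN(\dim\g-\rk\g),
\end{equation}
then $f$ has an integrable triple $(f,0,E)$ of degree $2N/l-2$.
\end{proposition}
\begin{proof}
Put $m=2N/l$, so that $D<m$. We have $\sigma s_0=\zeta s_0$ for a primitive $N$-th root of unity $\zeta$, and $V$ is the $\zeta^l$-eigenspace of $\sigma$. We apply a standard Galois twist (cf.\ \cite[\S2]{JY23}). Choose an automorphism $\phi$ of the field $\mb C$ with $\phi(\zeta)=\zeta^l$. The operator acting by $\phi(\lambda)$ on each $\lambda$-eigenspace of $\ad s_0$ is a derivation, so it equals $\ad s$ for some $s\in\g$. Then $s$ is semisimple, $\g^s=\g^{s_0}$ and $\sigma s=\zeta^ls$.

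Write $s=f'+E\in\g_{-2}\oplus\g_{m-2}$. Since $\g^s$ is a Cartan subalgebra, $\mf r=\mf r_0\subset\g_0^{f_0}=0$. So $\g^{f'}\cap\g^E=0$. As $\g_{\ge2}\subset\g^E$, the grading is admissible for $f'$. In particular $f'$ is generic, and we may assume $f'=f$. Now \eqref{eq:main} becomes \eqref{eq:regular}.
\end{proof}

If $f_0$ is principal, \eqref{eq:regular} reads $\dim\g^f=l\rk\g$. The roots of height $l$ are linearly independent, so we may take for $f$ any combination of their negative root vectors with all coefficients non-zero. Below, roots are numbered as in Bourbaki, and centralizer dimensions are taken from \cite{CM93}.

\begin{example}
Let $\g=\mf{so}_{pl}$ with $p,l\ge3$ odd, and let $f_0$ be principal, so that $N=pl-1$. We may take for $f$ the matrix power $f_0^l$, which has partition $(p^{(l)})$. Then $\dim\g^f=\frac12(pl^2-l)=l\rk\g$. So $f$ has an integrable triple of degree $d-2/l$.
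\end{example}

\begin{example}
Let $\g=\mathrm E_7$, let $f_0$ be principal, and let $l=7$. The roots of height $7$ are
\[
1122100,\quad1112110,\quad0112111,\quad1111111,\quad0112210,
\]
and only the last two have a root as their sum. So $f$ has type $\mathrm A_2+3\mathrm A_1$, and $\dim\g^f=49=7\rk\g$. We obtain an integrable triple of degree $22/7$.
\end{example}

\begin{example}
Let $\g=\mathrm F_4$, let $f_0$ be subregular, with Dynkin characteristic $2202$, and let $l=3$. The roots of $\g_2$ are $1220$, $0122$, $1111$ and $1121$. The last two span a standard module of $[\g_0,\g_0]=\mf{sl}_2$, so we may take
\[
f=e_{-1220}+e_{-0122}+e_{-1111}.
\]
This element has type $\mathrm A_2+\widetilde{\mathrm A}_1$, and $\dim\g^f=18=\frac38\cdot48$. We obtain an integrable triple of degree $10/3$.
\end{example}

In each of these three examples, the classification of \cite{DSJKV21} contains only triples of degree $d$.

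\end{document}
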